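\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Flandrin's problem on the Feichtinger algebra]{The Critical Dimension
for Flandrin's Problem on the Feichtinger Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak form of Flandrin's conjecture asks for a bound on integrals of the
Wigner distribution which is uniform over all convex subsets of phase space.
We solve this problem in every dimension when one signal is measured in the
Feichtinger algebra $M^1(\R^d)$ and the other in $L^2(\R^d)$. A uniform bound
holds if and only if $d\le3$. For $d\ge4$, the best constant for sets of
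diameter $R$ is $R^{d-3}(\log R)^{-1+o(1)}$. For $d\ge 3$ we also show that
Weyl operators of convex sets are uniformly bounded from $M^1$ to the
modulation space $M^q$ exactly when $q\ge d-1$.
\end{abstract}

\maketitle

\section{Introduction}

In 1988 Flandrin \cite{Fl} conjectured that the integral of the Wigner
distribution of a signal over a convex set never exceeds the energy of the
signal. This is true for discs \cite{Fl} and for balls in every dimension
\cite{LO}, but Delourme, Duyckaerts and Lerner \cite{DDL} showed that it fails
for squares. The \emph{weak Flandrin conjecture}, stated in
\cite[Conjecture 8.4.2]{Le} for the plane and in \cite[(10.1)]{BGNO} for
$\R^{2d}$, asks whether the inequality holds up to a constant independent of
the set.

Bennett, Guti\'errez, Nakamura and Oliveira \cite{BGNO} obtained the planar
estimate with the loss of a small power of the area. Very recently Trapasso
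\cite{Tr} proved it with no loss. He also gave a heuristic argument, based on
the interference of coherent states, which predicts failure for $d\ge4$, and
announced a study of that range. These results leave aside the location of the
critical dimension and the size of the failure above it. We determine both when
one of the two signals lies in the Feichtinger algebra.

To fix notation, the cross-Wigner distribution of $f,g\in\mathcal S(\R^d)$ is
\[
W(f,g)(x,\omega)=\int_{\R^d}e^{-2\pi iy\cdot\omega}
f\Big(x+\frac y2\Big)\overline{g\Big(x-\frac y2\Big)}\,dy .
\]
For $C\subset\R^{2d}$, let $A_C$ be the Weyl operator whose symbol is the
indicator function of $C$, that is,
\[
\langle A_Cf,g\rangle=\int_CW(f,g)(z)\,dz .
\]
With the modulation spaces $M^q$ recalled in Section 2, where $M^2=L^2$, put
\[
\cN_{d,q}(R)=\sup\big\{\|A_C\|_{M^1\to M^q}:\ C\subset\R^{2d}\text{ convex},\
\diam C\le R\big\}.
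\]

\begin{theorem}\label{main}
{\rm(i)} If $d\le3$, then for every convex set $C\subset\R^{2d}$
\begin{equation}\label{unif}
\Big|\int_CW(f,g)(z)\,dz\Big|\lesssim\|f\|_{M^1}\|g\|_{L^2},
\qquad f,g\in\mathcal S(\R^d),
\end{equation}
with an absolute constant.

{\rm(ii)} If $d\ge4$ and $\varepsilon>0$, then for large $R$
\begin{equation}\label{growth}
\frac{R^{d-3}}{\log R}\lesssim\cN_{d,2}(R)\lesssim
\frac{R^{d-3}}{(\log R)^{1-\varepsilon}} .
\end{equation}

{\rm(iii)} Let $d\ge3$ and $1\le q\le\infty$. The operators $A_C$, with $C$
convex, are uniformly bounded from $M^1$ to $M^q$ if and only if $q\ge d-1$.
\end{theorem}

No smoothness or curvature is assumed on $C$. By symplectic covariance,
\eqref{unif} gives the weak Flandrin bound in $\R^6$, with $\|f\|_{L^2}$ on the
right, whenever $f$ is a generalized Gaussian, however squeezed or chirped.
Since $M^1\subset L^2$, the lower bound in \eqref{growth} also holds for the
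norm on $L^2$, in agreement with the prediction of \cite{Tr}. Our upper bounds,
on the other hand, do require $M^1$. In particular, we do not decide whether
$\|f\|_{M^1}$ can be replaced by $\|f\|_{L^2}$ in \eqref{unif} for $d=2,3$.

The exponents come from the \emph{ridges} of $C$, the surfaces of codimension
two along which $\partial C$ has a kink. A ridge contributes where it is
tangent to the kernel of the Liouville form. This kernel is not integrable.
Nevertheless, constructions going back to Alberti \cite{Al} and Balogh
\cite{Ba} produce rough surfaces with very large tangency sets. Convexity allows
tangency at resolution $1/R$ on a fixed proportion of a ridge when its angle is
about $(\log R)^{-2}$. For $d=3$ all powers of $R$ cancel, and the shell of
radius $2^k$ in phase space can carry energy $k^{-2+o(1)}$, but no more. Thus
\eqref{unif} holds because $\sum k^{-2}$ converges.

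Section 2 contains preliminaries on modulation spaces and convex functions. In
Section 3 we estimate tangency sets from above and below. Section 4 treats the
short-time Fourier transform of a chirp with convex phase. Theorem \ref{main}
is proved in Section 5.

\section{Preliminaries}

We write $X\lesssim Y$ if $X$ is at most a constant times $Y$, and $X\asymp Y$
if $X\lesssim Y\lesssim X$. Constants may depend on the dimension and on the
exponents $q,\varepsilon$. On each even-dimensional space we use the matrix
$J(x,\omega)=(\omega,-x)$.

\medskip\noindent\textbf{Modulation spaces.}
We refer to \cite{Fe,Gr} for the following facts. Let
$\varphi(t)=2^{d/4}e^{-\pi|t|^2}$,
$\pi(x,\omega)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$ and
$V_\varphi f(z)=\langle f,\pi(z)\varphi\rangle$. The space $M^q(\R^d)$ is
defined by the norm $\|f\|_{M^q}=\|V_\varphi f\|_{L^q}$. These spaces increase
with $q$, each $\pi(z)$ acts on them isometrically, and
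$f=\int V_\varphi f(z)\pi(z)\varphi\,dz$ for $f\in M^1$.

For $C\subset\R^{2d}$ define
\[
T_C(w)=\int_Ce^{iJz\cdot w}e^{-|z-w|^2/2}\,dz,\qquad w\in\R^{2d}.
\]

\begin{lemma}\label{red}
We have $\cN_{d,q}(R)\asymp\sup\|T_C\|_{L^q}$, where the supremum is over the
convex sets of diameter at most $\sqrt{4\pi}R$.
\end{lemma}

\begin{proof}
The inversion formula and the covariance $A_C\pi(z)=\pi(z)A_{C-z}$ give
$\|A_C\|_{M^1\to M^q}\asymp\sup_z\|A_{C-z}\varphi\|_{M^q}$. A Gaussian
integration shows that $W(\varphi,\pi(2w)\varphi)(z)$ equals
$2^de^{4\pi iJz\cdot w-2\pi|z-w|^2}$, up to a unimodular factor independent of
$z$. Hence
$|V_\varphi(A_C\varphi)(2w)|=(2\pi)^{-d}|T_{\sqrt{4\pi}C}(\sqrt{4\pi}w)|$.
\end{proof}

\medskip\noindent\textbf{Convex functions.}
Let $u$ be convex on an open convex set $\Omega\subset\R^m$, $m=2n$. At points
of differentiability put
\[
\eta(y)=\nabla u(y)-Jy .
\]
Since $J$ is antisymmetric, $\eta$ is monotone, just as $\nabla u$ is:
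\begin{equation}\label{mon}
(\eta(y)-\eta(y'))\cdot(y-y')\ge0 .
\end{equation}
For smooth $u$ we write $H=D^2u$ and $u_{vv}=Hv\cdot v$. If $v$ is a unit
vector, then $|Hv|^2\le u_{vv}\Delta u$. On a line parallel to $v$, the
functions $\partial_vu$ and $\eta\cdot v$ both have derivative $u_{vv}\ge0$.
Therefore
\begin{equation}\label{line}
\int_Eu_{vv}\lesssim(\diam E)^{m-1}
\min\big\{\operatorname{osc}_E\partial_vu,\ \operatorname{osc}_E(\eta\cdot v)\big\}.
\end{equation}

By a \emph{frame} we mean an orthonormal basis $e_1,\dots,e_m$ divided into
pairs $\{j,j'\}$ with $Je_j=\pm e_{j'}$. Subscripts will denote coordinates in
a frame. The \emph{$j$-th width} of a set is the oscillation of $y_j$ on it.

\begin{lemma}\label{iso}
Let $X\subset\Omega$ be a set of points of differentiability, with
$\diam X\le N$ and $|\eta|\le s$ on $X$. In a suitable frame the widths $r_j$
of $X$ satisfy $r_jr_{j'}\lesssim Ns$ for all $j$.
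\end{lemma}

\begin{proof}
Take $y_0,y_1,y_2\in X$, put $y_3=y_0$, and add the three inequalities
$u(y_{k+1})-u(y_k)\ge\nabla u(y_k)\cdot(y_{k+1}-y_k)$. This gives
$J(y_1-y_0)\cdot(y_2-y_0)\le3Ns$. Hence $|Jh\cdot h'|\lesssim Ns$ for all
$h,h'\in\overline X-\overline X$. Choosing $e_1$ along a diameter of
$\overline X$ and $e_{1'}=Je_1$, we get $r_1r_{1'}\lesssim Ns$. It follows that
the projection of $\overline X$ on $\{e_1,e_{1'}\}^\perp$ again satisfies
$|Jh\cdot h'|\lesssim Ns$, and we repeat the choice there.
\end{proof}

\begin{lemma}\label{jac}
Let $u$ be smooth with $H>0$. Let $X\subset\Omega$ be measurable and bounded,
with widths $r_j$ in some frame, and suppose $|\eta_k|\le p_k$ on $X$ for all
$k$. Then
\[
|X|\lesssim\prod_kp_k,\qquad\int_Xu_{jj}\lesssim r_{j'}\prod_{k\ne j'}p_k .
\]
\end{lemma}

\begin{proof}
If $\pm i\mu_k$ are the eigenvalues of $H^{-1/2}JH^{-1/2}$, then
\[
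\det(H-J)=\det H\prod(1+\mu_k^2)\ge\det H\prod\mu_k^2=1 .
\]
Delete row and column $j'$ from $H-J$. Then row and column $j$ contain no
entries of $J$. Taking the Schur complement of $u_{jj}$ and using the same
inequality in dimension $m-2$, we see that this minor is at least $u_{jj}$.

For $t\ge0$ the map $y\mapsto\eta(y)+ty_{j'}e_{j'}$ is strictly monotone, hence
injective, and its Jacobian is at least $1+tu_{jj}$. Thus
\[
\int_X(1+tu_{jj})\le(2p_{j'}+tr_{j'})\prod_{k\ne j'}2p_k .
\]
Take $t=0$ for the first estimate and let $t\to\infty$ for the second.
\end{proof}

\section{Analysis of tangency sets}

The field $Jx$ on $\R^2$ is not a gradient. Alberti \cite{Al} proved that it
nevertheless agrees with the gradient of a $C^1$ function on a large set.
Balogh \cite{Ba} studied the dimension of such sets for $C^{1,1}$ functions;
see \cite{AMM} for recent developments. We need quantitative statements in both
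directions, and the first must involve only the $L^1$ norm of the Hessian.

\begin{proposition}\label{law}
Let $Q=[0,1]^2$, $g\in C^2(Q)$ and $L\ge3$. Then
\[
\big|\{x\in Q:|\nabla g(x)-Jx|\le e^{-L}\}\big|
\lesssim\big(1+\|D^2g\|_{L^1(Q)}\big)\frac{(\log L)^4}{L^2}.
\]
\end{proposition}

\begin{proof}
We may assume $L$ large. Put $\alpha=\nabla g-Jx$,
$\Lambda=1+\|D\alpha\|_{L^1(Q)}$ and $\mu(r)=|\{x\in Q:|\alpha|\le r\}|$. Let
$r\le1/8$ and $M\ge2$ be powers of $2$, and let $Z=\{x\in Q:r<|\alpha|<Mr\}$.
We claim that
\begin{equation}\label{step}
\mu(r)\le\frac{C_1}M\int_Z|D\alpha|+C_1M|Z|
\end{equation}
for an absolute constant $C_1$. It is enough to prove the analogous inequality
on each square $P$ of a grid of side $8r$. Let $G=P\cap\{|\alpha|\le r\}$ and
$V=\int_{P\cap Z}|D\alpha|$. We may suppose $V<cM|G|$, with $c$ a small
constant, since otherwise the first term suffices.

The Lipschitz function $w=\min\{\max\{|\alpha|,r\},Mr\}-r$ vanishes on $G$ and
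satisfies $\int_P|\nabla w|\le V$. If $\bar w$ is its mean on $P$, Poincar\'e's
inequality gives $\bar w|G|\le\int_P|w-\bar w|\lesssim rV$. Hence
\[
\int_Pw\lesssim cMr^3,\qquad\int_P|\nabla w|\lesssim cMr^2 .
\]
Consider the circles $\gamma_t$ of radius $t\in[2r,4r]$ concentric with $P$.
For at least half of these radii, $\int_{\gamma_t}w\lesssim cMr^2$ and
$\int_{\gamma_t}|\nabla w|\lesssim cMr$. For such $t$ we have
$\max_{\gamma_t}w\lesssim cMr$, so $|\alpha|<Mr$ on $\gamma_t$ if $c$ is small.
Therefore
\[
2\pi t^2=\Big|\oint_{\gamma_t}\alpha\cdot dx\Big|
\le2\pi tr+Mr\operatorname{length}(\gamma_t\cap Z).
\]
The length is thus at least $4\pi r/M$. Integration in $t$ gives
$M|P\cap Z|\gtrsim r^2\gtrsim|G|$, which proves \eqref{step}.

Suppose $M^kr\le1/8$, and add \eqref{step} for $r,Mr,\dots,M^{k-1}r$. The
corresponding sets $Z$ are disjoint, so
\[
k\mu(r)\le C_1\Lambda/M+C_1M\mu(M^kr).
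\]
For large $k$ we choose $k/(4C_1)<M\le k/(2C_1)$ and obtain
\[
\mu(r)\le4C_1^2\Lambda k^{-2}+\tfrac12\mu(M^kr).
\]
Start from $r\in[e^{-L},2e^{-L}]$ and take $k=\lfloor c'L/(\log L)^2\rfloor$.
If $c'$ is small, the last inequality can be iterated $\lceil2\log_2L\rceil$
times. The result is $\mu(r)\lesssim\Lambda k^{-2}+L^{-2}$.
\end{proof}

\begin{corollary}\label{pair}
Let $g_0,g_1$ be convex on an open convex subset of $\R^2$, and put
$\alpha_k=\nabla g_k-Jx$. Let $\tau>0$, $\Lambda\in\R$ and $L\ge4$. Let $X$ be
a set of diameter $O(1)$ at whose points both functions are differentiable and
\[
|\alpha_0|,|\alpha_1|\le\tau,\qquad
|\alpha_0+\Lambda(\alpha_0-\alpha_1)|\le\min\{\tau,1\}e^{-L}.
\]
Then $|X|\lesssim\tau(1+|\Lambda|)(\log L)^4L^{-2}$.
\end{corollary}

\begin{proof}
Suppose first that $\tau\ge1$. After subdividing $X$, translating, and
subtracting one linear function from both $g_k$, we may assume $X\subset Q$.
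Replace $g_k$ by the supremum of its tangent planes at the points of $X$. The
new function is convex and $O(\tau)$-Lipschitz on $\R^2$, with the same
gradient on $X$. By \eqref{line}, its mollifications have Hessians of norm
$O(\tau)$ in $L^1(Q)$, and their gradients converge on $X$. Apply Proposition
\ref{law}, with $L-1$, to the mollifications of $g_0+\Lambda(g_0-g_1)$, and use
Fatou's lemma.

If $\tau<1$, Lemma \ref{iso} shows that $X$ is covered by $O(1/\tau)$ squares
of side $\tau$. On each of them we apply the first case to
$\tau^{-2}g_k(\tau x)$. Each square contributes
$O(\tau^2(1+|\Lambda|)(\log L)^4L^{-2})$.
\end{proof}

The next result is the Cantor construction of \cite{Al,Ba}, stopped at a finite
scale and with the constants recorded.

\begin{proposition}\label{cantor}
Fix $A,b>0$. Let $a:[0,1]^m\to\R^m$ be $A$-Lipschitz with $|a|\le A$. For small
$\ell>0$ put $K=\lceil\log_2(1/\ell)\rceil$ and $\theta=K^{-2}$. There exist a
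smooth function $v$ with
\[
|v|\le b\theta,\qquad|\nabla v|\lesssim1,\qquad|D^2v|\lesssim\theta^{-1},
\]
and a family of $\gtrsim\ell^{-m}$ disjoint cubes $P\subset[0,1]^m$, with
centres $c_P$ and a common side in $[\ell/3,\ell]$, such that
$\nabla v=a(c_P)$ on each $P$. The constants depend only on $m,A,b$.
\end{proposition}

\begin{proof}
Divide $[0,1]^m$ into cubes of side $\ell_0=\theta/p$, where $p$ is a large
fixed integer. Their concentric halves form generation $0$. To pass to the next
generation, bisect each cube into $2^m$ cubes and shrink these about their
centres by the factor $1-1/K$. Stop when the side first becomes at most $\ell$.
This takes at most $K$ steps, so the last generation has measure at least
$2^{-m}(1-1/K)^{mK}\gtrsim1$.

For every cube $P$ of the construction, take a standard cutoff $\chi_P$ equal
to $1$ on $P$ and supported in the cube from which $P$ was shrunk. Let $P^+$ be
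the parent of $P$, with the convention $a(c_{P^+})=0$ in generation $0$, and
put
\[
v(y)=\sum_P\chi_P(y)\,\big(a(c_P)-a(c_{P^+})\big)\cdot(y-c_P).
\]
On the last generation the gradients telescope to $a(c_P)$. Generation $0$
contributes $O(\ell_0)$, $O(1)$ and $O(1/\ell_0)$ to $v$, $\nabla v$ and
$D^2v$. Generation $j\ge1$ contributes $O(4^{-j}\ell_0^2)$, $O(K2^{-j}\ell_0)$
and $O(K^2)$. The Hessian of the term indexed by $P$ vanishes on $P$, so the
Hessians of different terms are nonzero on disjoint sets. The bounds follow for
$p$ large.
\end{proof}

\section{Chirps with convex phase}

This section is devoted to the following estimate.

\begin{proposition}\label{chirp}
Let $m=2n$, $2\le q\le n$ and $\varepsilon>0$. Let $\Omega\subset\R^m$ be open
and convex, with $\diam\Omega\le N$ and $N\ge2$. If $u:\Omega\to\R$ is convex
or concave, then
\[
I(z)=\int_\Omega e^{i(u(y)-Jz\cdot y)}e^{-|y-z|^2/2}\,dy
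\]
satisfies $\|I\|_{L^q(\R^m)}^q\lesssim N^{m-1-q}(\log N)^{\varepsilon-2}$.
\end{proposition}

We begin with some reductions. We may assume $N$ large. Complex conjugation and
the reflection $(x,\omega)\mapsto(x,-\omega)$ reduce the concave case to the
convex one. We may also assume that $u$ is smooth, that $H>0$, and that
$|\nabla u|\to\infty$ at $\partial\Omega$. Indeed, we can exhaust $\Omega$ by
polytopes, mollify $u$, add a small multiple of the logarithmic barrier of the
polytope, and pass to the limit by Fatou's lemma.

Next, write the Gaussian as $\sum_k\psi_k(\cdot-k)$, where $k$ runs over a fine
lattice and the $\psi_k$ are compactly supported in $B(0,1)$, with summable
$C^2$ norms. The shift by $k$ amounts to replacing $z$ by $z+k$ and $u$ by
$u+Jk\cdot y$. So we may replace the Gaussian by a function $\psi$ compactly
supported in $B(0,1)$, with $\|\psi\|_{C^2}\le1$.

The gradient of the phase is $p_z(y)=\nabla u(y)-Jz$, and
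$|p_z(y)-\eta(y)|=|y-z|$. For $c\in C_c^\infty(\R^m)$ put
\[
I[c](z)=\int_\Omega e^{i(u(y)-Jz\cdot y)}c(p_z(y))\psi(y-z)\,dy .
\]
The integrand has compact support in $\Omega$.

\begin{lemma}\label{ibp}
Let $|c|\le1$ and $E=\{y\in\Omega\cap B(z,1):p_z(y)\in\supp c\}$. If $v$ is a
unit vector and $|p_z\cdot v|\ge b\gtrsim1$ on $E$, then
\[
|I[c](z)|\lesssim\int_E\Big(\frac{|(\nabla c)(p_z)\cdot Hv|}{b}
+\frac{1+u_{vv}}{b^2}\Big)dy .
\]
\end{lemma}

\begin{proof}
Integrate by parts in the direction $v$. The term where the derivative falls on
$c(p_z)/(p_z\cdot v)$ has the stated size. In the term where it falls on
$\psi$, integrate by parts once more. This produces the derivative of
$c(p_z)/(p_z\cdot v)^2$, which obeys the same bound, and a term $O(b^{-2})$
containing $\partial_v^2\psi$.
\end{proof}

Take a standard dyadic partition of unity $\sum_s\chi_s=1$, $s=1,2,4,\dots$,
with $\chi_s$ supported in $s/2\le|p|\le2s$ for $s\ge2$ and $\chi_1$ supported
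in $|p|\le2$. Put $I_s=I[\chi_s]$ and $U_s=\{|\eta|\le3s\}$. Let
$E_z\subset U_s$ be the set $E$ of Lemma \ref{ibp} for $c=\chi_s$. Splitting
$\chi_s$ into pieces on each of which some $|p_j|\gtrsim s$, and using
\eqref{line}, we get
\begin{equation}\label{point}
|I_s(z)|\lesssim s^{-2}\int_{E_z}(1+\Delta u)
\lesssim s^{-2}\big(1+\diam\eta(E_z)\big)\lesssim s^{-1}.
\end{equation}
For $s=1$ these bounds are trivial.

\begin{lemma}\label{L1}
We have $\|I_s\|_1\lesssim N^{m-1}/s$ if $s\ge N$, and
$\|I_s\|_1\lesssim s^{m-2}(N/s)^{11/12}$ if $s\le N$.
\end{lemma}

\begin{proof}
By \eqref{point} and Fubini's theorem,
$\|I_s\|_1\lesssim s^{-2}\int_{U_s}(1+\Delta u)$. With \eqref{line} this gives
the first bound.

Let $s\le N$, $D=N/s$ and $\delta=D^{-1/12}$. If $\delta s<1$, Lemma \ref{jac}
gives $\|I_s\|_1\lesssim|U_s|\lesssim s^m\le s^{m-2}D^{1/6}$. So assume
$\delta s\ge1$. Apply Lemma \ref{iso} to $U_s$. Since $n\ge2$, we can number
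the frame so that $1$ and $2$ lie in different pairs and
$r_{1'},r_{2'}\lesssim\sqrt{Ns}$. Let
$U'=U_s\cap\{|\eta_1|,|\eta_2|\le3\delta s\}$. Lemma \ref{jac} yields
\begin{gather*}
\int_{U_s}(1+u_{11}+u_{22})\lesssim s^mD^{1/2},\qquad
\int_{U_s}\Delta u\lesssim s^mD,\\
\int_{U'}(1+\Delta u)\lesssim\delta s^mD .
\end{gather*}
By the Cauchy--Schwarz inequality,
$\int_{U_s}(|He_1|+|He_2|)\lesssim s^mD^{3/4}$.

Using cutoffs in $p_1,p_2$ at scale $\delta s$, write $\chi_s=c_0+c_1+c_2$.
Here $|p_k|\ge\delta s$ on $\supp c_k$ for $k=1,2$, and
$|p_1|,|p_2|\le2\delta s$ on $\supp c_0$. For $k=1,2$, Lemma \ref{ibp} with
$v=e_k$ gives
\[
\|I[c_k]\|_1\lesssim\delta^{-2}s^{m-2}D^{3/4}.
\]
Split $c_0$ into pieces on which some $|p_j|\gtrsim s$, and use $v=e_j$. The
derivatives of these pieces are $O(1/(\delta s))$ in $p_1,p_2$ and $O(1/s)$ in
the other variables. Hence
\[
\|I[c_0]\|_1\lesssim s^{-2}\int_{U'}
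\Big(1+\Delta u+\frac{|He_1|+|He_2|}\delta\Big)
\lesssim s^{m-2}\big(\delta D+\delta^{-1}D^{3/4}\big).
\]
Both bounds are $O(s^{m-2}D^{11/12})$.
\end{proof}

It remains to gain a logarithm when $s$ is close to $N$. Put $L=\log N$.

\begin{lemma}\label{L2}
Let $NL^{-24}\le s\le NL^{24}$ and $\varrho=N\min\{s,N\}$. Then
\[
\|I_s\|_2^2\lesssim\varrho^{n-1}s^{-1}(\log L)^6L^{-2}.
\]
\end{lemma}

\begin{proof}
We write $X\lessapprox Y$ if $X\le L^{O(1)}Y$. The desired bound is $N^{m-3}$
up to such factors, and $\|I_s\|_1\lessapprox N^{m-2}$. So, for a large fixed
$B$, we may discard the points where $|I_s(z)|\le L^{-B}/s$. Put
\[
\kappa=N^{-1/8},\qquad\kappa_1=\kappa^{1/4},\qquad
\widetilde E_z=\{y\in\Omega:|y-z|\le1/\kappa,\ |\eta(y)|\le4s\}.
\]
The set $\widetilde E_z$ is compact and contains $E_z$.

\smallskip\emph{First step: corners are rare.} This is a quantitative form of
the familiar bound for singular sets of convex functions, cf.\ \cite{AAC}. Call
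$z$ a \emph{corner} if $\nabla u(\widetilde E_z)$ is not within distance
$\kappa s$ of any line. Consider the triangle formed by a diameter of this set
and a point at distance at least $\kappa s$ from its line. For some coordinate
plane, with orthogonal projection $\Pi$, the projected triangle has inradius
$\gtrsim\kappa s$. So it contains a disc of radius $c\kappa s$ centred at a
point $p$ of a fixed grid of spacing $\asymp\kappa s$. There are
$\lessapprox\kappa^{-2}$ choices of $(\Pi,p)$.

Let $z,z'$ be corners with the same $(\Pi,p)$, and suppose that $h=z'-z$ lies in
that coordinate plane. There are $y\in\widetilde E_z$ and
$y'\in\widetilde E_{z'}$ with
\[
(\Pi\nabla u(y)-p)\cdot h\ge c\kappa s|h|,\qquad
(\Pi\nabla u(y')-p)\cdot h\le0 .
\]
Since $y'-y=h+O(1/\kappa)$, the monotonicity of $\nabla u$ gives
$\kappa s|h|\lesssim(N+s)/\kappa$, that is, $|h|\lessapprox\kappa^{-2}$. By
Fubini's theorem the corners have measure $\lessapprox\kappa^{-6}N^{m-2}$. By
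\eqref{point} they contribute $\lessapprox N^{m-13/4}$ to $\|I_s\|_2^2$, and we
discard them too.

\smallskip\emph{Second step: alignment.} Let $z$ be one of the remaining
points. The set $p_z(\widetilde E_z)$ is within distance $\kappa s$ of a line,
with unit direction $\nu$. By \eqref{line},
\begin{equation}\label{flat}
\int_{E_z}u_{vv}\lesssim\kappa s,\qquad\int_{E_z}|Hv|\lesssim\kappa^{1/2}s
\qquad(v\perp\nu,\ |v|=1).
\end{equation}
Suppose that the line is at distance more than $\kappa_1s$ from the origin.
Apply Lemma \ref{ibp} with $v$ pointing to its nearest point and
$b=\kappa_1s/2$. By \eqref{flat} we get $|I_s(z)|\lesssim\kappa_1/s$, and such
points have been discarded. Therefore
\begin{equation}\label{align}
\operatorname{dist}(\eta(y),\R\nu)\lesssim\kappa_1s,\qquad y\in\widetilde E_z .
\end{equation}

Choose a frame and numbers $r_j$, independent of $z$, such that $U_s$ has
widths $O(r_j)$, $r_jr_{j'}=\varrho$, and $\min\{s,N\}\le r_j\le N$. For
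$s\le N$ this is obtained by enlarging the widths given by Lemma \ref{iso}. For
$s>N$ take $r_j=N$.

Let $i$ maximize $r_i|\nu_i|$, so that $|\nu_i|\gtrapprox1$. Choose dyadic
numbers $\sigma_0,\theta$ with
\[
\sigma_0\asymp s|\nu_i|,\qquad|I_s(z)|\asymp\theta/s .
\]
Since $L^{-B}\lesssim\theta\lesssim1$, there are $O((\log L)^2)$ possible
triples $(i,\sigma_0,\theta)$. The vector $\nu_i\nu-e_i$ is orthogonal to $\nu$
and has length at most $1$. So \eqref{flat} gives
$\int_{E_z}\Delta u\lesssim\nu_i^{-2}(\int_{E_z}u_{ii}+\kappa s)$. Insert this
in \eqref{point}. The error terms are $\lessapprox\kappa/s$ and can be absorbed
in the left-hand side. Thus
\begin{equation}\label{square}
|I_s(z)|^2\lesssim\frac{\theta}{s\sigma_0^2}\int_{E_z}u_{ii}.
\end{equation}

\smallskip\emph{Third step: crossing the ridge.} By \eqref{point},
$\diam\eta(E_z)\gtrsim\theta s$. By \eqref{align}, the oscillation of $\eta_i$
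on $E_z$ is then greater than $4h$, where $h=c\theta\sigma_0$ and $c>0$ is a
small constant. Given $y\in E_z$, choose $y'\in E_z$ and a sign such that
$\pm(\eta_i(y')-\eta_i(y))\ge2h$.

Move along $y^t=y\pm te_i$, $t\ge0$, for as long as $y^t\in\widetilde E_z$ and
$|\eta_i(y^t)-\eta_i(y)|\le h$. The function $\pm\eta_i(y^t)$ increases.
Inequality \eqref{mon} for $y^t$ and $y'$ gives $th\lesssim s$, so
$t\lessapprox1$. Moreover, $\eta_i(y^t)$ lies between $\eta_i(y)$ and
$\eta_i(y')$, so \eqref{align} gives $|\eta(y^t)|\le(3+o(1))s$. Hence $y^t$
stays in the interior of $\widetilde E_z$, and the motion ends at a point
$y^*\in\widetilde E_z$ with
\begin{equation}\label{G1}
y^*\in y+\R e_i,\qquad\eta_i(y^*)=\eta_i(y)\pm h .
\end{equation}
By \eqref{align} and the choice of $i$,
\begin{equation}\label{G2}
r_j\big(|\eta_j(y)|+|\eta_j(y^*)|\big)\le C_2r_i\sigma_0\qquad\text{for all }j,
\end{equation}
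with a fixed constant $C_2$. Put $\Lambda=\pm\eta_i(y)/h$, so that
$|\Lambda|\lesssim1/\theta$. The vector $\eta(y)+\Lambda(\eta(y)-\eta(y^*))$
has $i$-th coordinate zero, and its distance from $\R\nu$ is
$\lessapprox\kappa_1s$. As $|\nu_i|\gtrapprox1$, it follows that
\begin{equation}\label{G3}
|\eta(y)+\Lambda(\eta(y)-\eta(y^*))|\le N^{1-1/40}.
\end{equation}

Let $G=G(i,\sigma_0,\theta,\pm)$ be the set of all $y\in U_s$ for which some
$y^*\in\Omega$ satisfies \eqref{G1}--\eqref{G3}. This set does not depend on
$z$, and $E_z$ is covered by the two sets belonging to the triple of $z$.
Integrate \eqref{square} in $z$ and sum over the triples. The lemma then
follows from
\begin{equation}\label{goal}
\int_Gu_{ii}\lesssim\sigma_0^2\,\varrho^{n-1}\theta^{-1}(\log L)^4L^{-2}.
\end{equation}

\smallskip\emph{Fourth step: proof of \eqref{goal}.} Replace the coordinate
$y_i$ by $\sigma=\eta_i(y)$, so that $d\sigma=u_{ii}\,dy_i$. Choose a pair
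$\{j,j'\}\ne\{i,i'\}$ and put $x=(y_j,y_{j'})$, ordered so that $J$ has its
standard form. Fix $\sigma$ and all the coordinates other than $y_i$ and $x$.
Then $\Lambda$ is fixed, and so is $(Jy)_i$, which depends only on $y_{i'}$.
The functions
\[
g_k(x)=\inf_{y_i}\Big(u(y)-\big(\sigma\pm kh+(Jy)_i\big)y_i\Big),\qquad k=0,1,
\]
are finite and convex. If $x$ belongs to the corresponding slice of $G$, the
two infima are attained at $y$ and $y^*$. Each $g_k$ is then touched from above
at $x$ by a smooth function. So it is differentiable there, and
\[
\nabla g_0(x)-Jx=(\eta_j,\eta_{j'})(y),\qquad
\nabla g_1(x)-Jx=(\eta_j,\eta_{j'})(y^*).
\]

Divide the two variables by $r_j,r_{j'}$ and the functions by
$\varrho=r_jr_{j'}$. This preserves the field $Jx$ and replaces $\eta_j$ by
$r_j\eta_j/\varrho$, and likewise for $j'$. By \eqref{G2} and \eqref{G3},
Corollary \ref{pair} applies with $\tau\asymp r_i\sigma_0/\varrho\gtrapprox1$
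and with $L/50$ in place of $L$. In the original variables the slice therefore
has area
\[
\lesssim r_i\sigma_0\theta^{-1}(\log L)^4L^{-2}.
\]
The variables $\sigma$ and $y_{i'}$ range over intervals of lengths
$O(\sigma_0)$ and $O(r_{i'})$. The remaining $n-2$ pairs range over a box of
volume $O(\varrho^{n-2})$. Since $r_ir_{i'}=\varrho$, we obtain \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chirp}]
Since $m-1-q\ge1$, Lemma \ref{L1} and the bound $|I_s|\lesssim1/s$ give
\[
\|I_s\|_q^q\lesssim N^{m-1-q}\min\{s/N,N/s\}^{1/12}.
\]
So the sum of the $I_s$ with $s\notin[NL^{-24},NL^{24}]$ has $L^q$ norm
$O((N^{m-1-q}L^{-2})^{1/q})$. For each of the other $O(\log L)$ values of $s$,
Lemma \ref{L2} gives
\[
\|I_s\|_q^q\lesssim\varrho^{n-1}s^{1-q}(\log L)^6L^{-2}.
\]
As $2\le q\le n$, we have $\varrho^{n-1}s^{1-q}\le N^{m-1-q}$, and the triangle
inequality completes the proof.
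\end{proof}

\section{Convex sets and modulation spaces}

From now on $d\ge3$, $n=d-1$ and $m=2n$. We write points of $\R^{2d}$ as
$(x,\xi,y)$, where $(x,\xi)$ is one conjugate pair and $y\in\R^m$. We begin
with the sufficient conditions.

\begin{theorem}\label{suff}
We have $\sup_R\cN_{d,d-1}(R)<\infty$. If $2\le q<d-1$, $\varepsilon>0$ and
$R\ge2$, then
\[
\cN_{d,q}(R)^q\lesssim R^{2(d-1-q)}(\log R)^{\varepsilon-2}.
\]
\end{theorem}

\begin{proof}
Let $2\le q\le d-1$ and $0<\varepsilon<1$. By Lemma \ref{red} we must estimate
$\|T_C\|_q$ for an open convex set $C$ of diameter $O(R)$. The region
$|w|_\infty\le2$ contributes $O(1)$. Using the signed permutations of
coordinates that commute with $J$, it is enough to consider the region
\[
w=(\lambda,t,z),\qquad\lambda=|w|_\infty\ge2 .
\]
Fix $\lambda$. Replacing $C$ by $C\cap(-2\lambda,2\lambda)^{2d}$ changes
$T_C(w)$ by $O(e^{-\lambda^2/4})$, which is negligible below. Each nonempty
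slice of the new set at fixed $x$ has the form
\[
C_x=\{(\xi,y):y\in\Omega,\ F_-(y)<\xi<F_+(y)\}.
\]
Here $F_-$ is convex, $F_+$ is concave, and $\diam\Omega\lesssim N$ with
$N=\min\{\lambda,R\}$. We have
$|T_C(w)|\le\int e^{-(x-\lambda)^2/2}|S_x(t,z)|\,dx$, where
\[
S_x(t,z)=\int_{C_x}e^{i(\lambda\xi-Jz\cdot y)}
e^{-(\xi-t)^2/2}e^{-|y-z|^2/2}\,d\xi\,dy .
\]
The Fourier transform $\int S_x(t,z)e^{-it\mu}\,dt$ equals
\[
\sqrt{2\pi}\,e^{-\mu^2/2}\int_\Omega
\frac{e^{i(\lambda-\mu)F_+(y)}-e^{i(\lambda-\mu)F_-(y)}}{i(\lambda-\mu)}\,
e^{-iJz\cdot y}e^{-|y-z|^2/2}\,dy .
\]
For $|\mu|\le\lambda/2$ we bound its $L^q_z$ norm by Proposition \ref{chirp}.
For $|\mu|>\lambda/2$ that norm is trivially at most
$\lambda^{O(1)}e^{-\mu^2/2}$. Since $q\ge2$, the Hausdorff--Young inequality in
$t$ and Minkowski's inequality yield
\[
\|S_x\|_{L^q_{t,z}}^q\lesssim\lambda^{-q}N^{m-1-q}(\log N)^{\varepsilon-2},
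\]
uniformly in $x$. We use Minkowski's inequality in $x$ and then integrate in
$\lambda$, obtaining
\[
\|T_C\|_q^q\lesssim1+\int_2^R\lambda^{m-1-2q}(\log\lambda)^{\varepsilon-2}\,d\lambda
+R^{m-2q}(\log R)^{\varepsilon-2}.
\]
If $q=d-1$, then $m=2q$ and the right-hand side is bounded independently of
$R$. If $q<d-1$, it has the size of its last term.
\end{proof}

For the necessary conditions we use Proposition \ref{cantor} to build a convex
set with many ridges.

\begin{theorem}\label{nec}
For $1\le q<\infty$ and large $R$,
\[
\cN_{d,q}(R)^q\gtrsim R^{2(d-1-q)}(\log R)^{-2(q-1)}.
\]
\end{theorem}

\begin{proof}
\emph{First step: the ridges.} Let $\ell$ be small and let $\theta$ be as in
Proposition \ref{cantor}. For the integers $k$ with
$\xi_k:=4k\theta\in[0,1/2]$, define on $[0,1]^m$
\[
X_k(y)=1+|y|^2-\xi_k^2+\theta^2,\qquad
a_k(y)=\frac{Jy}{X_k^2}-\xi_k\nabla\frac1{X_k}.
\]
The fields $a_k$ are uniformly bounded and Lipschitz. Let $v_k$ and
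$\mathcal P_k$ be the function and the family of cubes that Proposition
\ref{cantor} assigns to $a_k$. Put $h_k=\xi_k+X_kv_k$. With a suitable fixed
$b$ we have $|h_k-\xi_k|\le\theta/4$ and $|D^2h_k|\lesssim1/\theta$. The $k$-th
ridge is
\[
\gamma_k(y)=\big(X_k(y)+2\xi_kh_k(y),\ h_k(y),\ y\big).
\]
It satisfies
\[
J\gamma_k\cdot d\gamma_k=h_k\,dX_k-X_k\,dh_k+Jy\cdot dy
=X_k^2\,(a_k-\nabla v_k)\cdot dy .
\]
For $P\in\mathcal P_k$ this form vanishes at $c_P$. Since $v_k$ is affine on
$P$, the first and second derivatives of $\gamma_k$ are $O(1)$ there. With
$z_{k,P}=\gamma_k(c_P)$, Taylor's formula gives
\begin{equation}\label{taylor}
|\gamma_k(y)-z_{k,P}|\lesssim\ell,\qquad
|J\gamma_k(y)\cdot z_{k,P}|\lesssim\ell^2,\qquad y\in P .
\end{equation}

\smallskip\emph{Second step: the convex sets.} Let $0\le\phi_P\le1$ be a smooth
function supported in $P$, equal to $1$ on its concentric half, with
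$|D^2\phi_P|\lesssim\ell^{-2}$. For a family $\delta=(\delta_{k,P})$ of zeros
and ones, put
\[
F_k^\delta(\xi,y)=X_k(y)+2\xi_k\xi+c_0\theta\max\Big\{|\xi-h_k(y)|,\
\ell^2\sum_{P\in\mathcal P_k}\delta_{k,P}\phi_P(y)\Big\}.
\]
We have $D^2X_k=2\,\mathrm{Id}$. So, for a small constant $c_0\le1$, the
function $F_k^\delta$ is the maximum of three convex functions. Hence
\[
C_\delta=\big\{(x,\xi,y):\ y\in[0,1]^m,\ |\xi|\le1,\
\max_kF_k^\delta(\xi,y)\le x\le m+10\big\}
\]
is convex and has diameter $O(1)$.

The difference $F_k^\delta-(1+|y|^2+\xi^2)$ equals $\theta^2-(\xi-\xi_k)^2$
plus the term containing the maximum. It is positive for
$|\xi-\xi_k|\le\theta/2$ and negative for $|\xi-\xi_k|\ge3\theta$. Thus
$F_k^\delta$ is the largest of the functions wherever $|\xi-h_k(y)|\le\ell^2$.
It follows that $C_\delta$ is obtained from $C_0$ by removing disjoint sets
$D_{k,P}$, independent of $\delta$, one for each pair with $\delta_{k,P}=1$.
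For $y\in P$, the slice of $D_{k,P}$ is a triangle of area
$c_0\theta\ell^4\phi_P(y)^2$ within distance $O(\ell^2)$ of $\gamma_k(y)$. So
$|D_{k,P}|\asymp\theta\ell^{m+4}$ and, by \eqref{taylor},
\begin{equation}\label{cap}
|z-z_{k,P}|\lesssim\ell,\qquad|Jz\cdot z_{k,P}|\lesssim\ell^2,
\qquad z\in D_{k,P}.
\end{equation}

\smallskip\emph{Third step: averaging.} Choose $\rho\asymp R$ so that
$\diam(\rho C_\delta)\le R$, and take $\ell=c/\rho$ with a small constant $c$.
The open balls $B_{k,P}=B(\rho z_{k,P},c/6)$ are disjoint, and their number is
$\gtrsim\theta^{-1}R^m$. Let $w\in B_{k,P}$. By \eqref{cap}, the phase
$Jz\cdot w$ varies by $O(c^2)$ on $\rho D_{k,P}$, and $|z-w|\lesssim c$ there.
For $c$ small it follows that
\[
|T_{\rho D_{k,P}}(w)|\gtrsim|\rho D_{k,P}|\asymp\theta R^{-2}.
\]
Switching $\delta_{k,P}$ changes $T_{\rho C_\delta}(w)$ by exactly
$\pm T_{\rho D_{k,P}}(w)$. So the average of $|T_{\rho C_\delta}(w)|^q$ over
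all $\delta$ is $\gtrsim\theta^qR^{-2q}$. Integrating over the balls, we find a
family $\delta$ with
\[
\|T_{\rho C_\delta}\|_q^q\gtrsim\theta^{q-1}R^{m-2q}.
\]
Since $\theta\asymp(\log R)^{-2}$, Lemma \ref{red} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{suff} gives a uniform bound from $M^1$ to $M^{d-1}$ for bounded
convex sets. It extends to unbounded ones by intersecting with large balls and
applying Fatou's lemma. It extends to $q\ge d-1$ by inclusion. For $q<d-1$,
Theorem \ref{nec} shows that no uniform bound exists. This proves (iii).

Taking $d=3$ and $q=2$ gives (i) for $d=3$. For $d<3$, apply that case to
$C\times\R^{2(3-d)}$, $f\otimes\varphi$ and $g\otimes\varphi$. Finally, (ii) is
the case $q=2$ of Theorems \ref{suff} and \ref{nec}.
\end{proof}

\end{document}
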